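\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Tseg}{T^{N,k}_{\mathrm{seg}}}
\newcommand{\Tcir}{T^{N,k}_{\mathrm{cir}}}

\title[Pre-cutoff for the facilitated exclusion process]
{A Short Proof of Pre-cutoff for the Facilitated Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

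\begin{abstract}
The facilitated exclusion process (FEP) is an exclusion process in which a
particle needs an occupied neighbour in order to jump. Ayre and Chleboun proved
that the symmetric FEP on a segment of $N$ sites, with $k>N/2$ particles, has
pre-cutoff at times of order $N^2\log(N-k)$. We give a short, self-contained
proof, with explicit bounds at finite $N$. The upper bound comes from one
coupling with the stationary process, and the lower bound from one test function
which works at every density. Neither requires an estimate of the time spent in
transient states, monotonicity, or a mixing result for another process. We also
give short proofs of their theorems for the asymmetric FEP on the segment and
for the symmetric FEP on the circle.
\end{abstract}

\maketitle

\section{Introduction}

The facilitated exclusion process (FEP) is a conservative lattice gas with an
absorbing phase transition, proposed by Rossi, Pastor-Satorras and Vespignani
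\cite{RPV}. A particle may jump to an empty neighbouring site only when its
other neighbour is occupied. Above density $1/2$, a finite system passes through
transient states and then stays in an ergodic component, on which it is a simple
exclusion process in suitable coordinates. Its mixing time has to account for
both phases.

Ayre and Chleboun \cite{AC} showed that the symmetric FEP (SFEP) on a segment has
pre-cutoff at times of order $N^2\log(N-k)$, where $N-k$ is the number of holes.
They also found the exponential growth rate of the mixing time of the asymmetric
FEP (AFEP), and gave bounds on the circle. The circle has since been studied in
more detail. Erignoux and Massouli\'e \cite{EM} proved cutoff for the transience
time, Massouli\'e \cite{Mas} proved cutoff for the mixing time in several
regimes, and Blondel, Erignoux, Kim and Lee \cite{BEKL} estimated the subcritical
freezing time. On the segment, the proof in \cite{AC} is the only one we know of.

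That proof treats the two phases separately. For the upper bound, a monotone
lattice path construction reduces the problem to extremal initial states. These
are compared with open boundary exclusion processes until they become ergodic,
after which a coupling estimate of Lacoin \cite{Lac} is applied. The lower bound
splits according to the size of $2k-N$. It uses Wilson's bound \cite{Wil} for
the symmetric simple exclusion process (SSEP) in one regime, and estimates of
Gantert, Nestoridi and Schmid \cite{GNS} for open boundaries in the other.

The purpose of this article is to prove the same theorem
(Theorem~\ref{th:sfep}) without dividing it into phases or regimes. We record
the number of holes in each gap between particles and make two observations.
First, the SFEP from any initial state can be coupled with a stationary copy so
that the two agree as soon as every hole \emph{of the stationary copy} has
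reached both ends of the segment. Each of these $N-k$ holes is a simple random
walk, so a union bound gives the upper bound. Second, when all holes start at
the left end, the holes still waiting there add a \emph{nonnegative} term to the
drift of the first cosine mode. Dropping this term and applying Chebyshev's
inequality gives the lower bound at every density. The complete proof is
Sections~\ref{sec:gaps}--\ref{sec:sfep}.

Several ingredients come from earlier work. Up to affine changes, the gap
variables are the increments of the lattice paths of \cite{AC}, and the SSEP
with traps of \cite{EM}. Both papers follow labelled random walkers to bound the
transience time. Our coupling is modelled on Aldous's coupling for adjacent
transpositions \cite{Ald}, in which corresponding cards cannot pass one another.
The test function and the second moment argument are Wilson's \cite{Wil}. What
we add is that both tools can be made to work directly from transient states.

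The rest of the article gives short proofs of the other two theorems of
\cite{AC}. For the AFEP (Section~\ref{sec:afep}), a linear Lyapunov function
replaces the open boundary results of \cite{GNS}. On the circle
(Section~\ref{sec:circle}), we bound the log-Sobolev constant by covering the
ergodic component with two overlapping sets. This replaces quasi-factorisation
of entropy, equivalence of ensembles and decay of correlations. As in \cite{AC},
this last bound uses Yau's log-Sobolev inequality for the SSEP \cite{Yau}. It is
the only result on particle systems that we import.

\section{Notation and results}

Throughout, $N/2<k<N$ and $k\ge3$. We write $[m]=\{1,\dots,m\}$ and
\[
n=N-k,\qquad L=k-1,\qquad\text{so that}\quad 1\le n\le L .
\]
Let $\Omega_{N,k}$ be the set of $\xi\in\{0,1\}^{[N]}$ with $k$ particles (ones)
and $n$ holes (zeros). Fix $p\in[1/2,1)$ and $q=1-p$. On each triple of
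consecutive sites, the FEP makes the transitions
\[
110\to101\quad\text{at rate }p,\qquad\qquad 011\to101\quad\text{at rate }q .
\]
Its generator is denoted by $\cL$. The \emph{ergodic component} $\cE$ consists
of the configurations with particles at $1$ and $N$ and with no two adjacent
holes. It is a closed irreducible class. Its stationary law $\mu$ is uniform
when $p=1/2$ (see Section~\ref{sec:gaps}). With $P_t^\xi$ the law at time $t$
from $\xi$, set
\[
d(t)=\max_{\xi\in\Omega_{N,k}}\|P_t^\xi-\mu\|_{\mathrm{TV}},\qquad
\Tseg(\epsilon)=\inf\{t\ge0:d(t)\le\epsilon\}.
\]

On the circle $\mathbb Z/N\mathbb Z$ we use the same transitions with $p=q=1/2$,
and call the generator $\cL^\circ$. The ergodic component $\cG$ consists of the
configurations with $k$ particles and no two adjacent holes. The uniform law
$\nu$ on $\cG$ is reversible. We define $d^\circ(t)$ and $\Tcir(\epsilon)$ as
above, with $\nu$ in place of $\mu$.

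\subsection{Results for the segment}

The main result is the following quantitative form of \cite[Theorem 2.1]{AC}.

\begin{theorem}[SFEP]\label{th:sfep}
Let $p=1/2$, $\lambda=1-\cos\frac{\pi}{k-1}$ and $\gamma=1-\cos\frac{\pi}{2k-1}$.
For all $t\ge0$,
\begin{equation}\label{eq:main}
1-\frac{16\,e^{2\lambda t}}{N-k}\;\le\; d(t)\;\le\;2(N-k)\,e^{-\gamma t}.
\end{equation}
Consequently, if $k=k(N)$ and $N-k\to\infty$, then for every $\epsilon\in(0,1)$,
\begin{equation}\label{eq:precutoff}
\frac1{4\pi^2}\le\liminf_{N\to\infty}\frac{\Tseg(\epsilon)}{N^2\log(N-k)}
\le\limsup_{N\to\infty}\frac{\Tseg(\epsilon)}{N^2\log(N-k)}\le\frac8{\pi^2}.
\end{equation}
\end{theorem}

To deduce \eqref{eq:precutoff}, note that \eqref{eq:main} gives
\[
\frac1{2\lambda}\log\frac{(1-\epsilon)n}{16}\le\Tseg(\epsilon)
\le\frac1\gamma\log\frac{2n}{\epsilon},
\]
where $2\lambda\sim\pi^2/k^2$, $\gamma\sim\pi^2/(8k^2)$ and $N/2<k<N$. The
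further assumption $k-N/2\to\infty$ made in \cite{AC} is not needed. We do not
address the cutoff conjectured there.

The next statement is \cite[Theorem 2.2]{AC}.

\begin{theorem}[AFEP]\label{th:afep}
Fix $p\in(1/2,1)$ and $\epsilon\in(0,1)$. If $(N-k)/\log N\to\infty$, then
\[
\lim_{N\to\infty}\frac{\log\Tseg(\epsilon)}{N-k}=\log\frac pq .
\]
\end{theorem}

\subsection{Results for the circle}

Write $\Ent_\nu(h)=\nu(h\log h)-\nu(h)\log\nu(h)$ and
$\cD(f)=-\nu(f\cL^\circ f)$. The log-Sobolev constant $\alpha_{N,k}$ is the
largest $\alpha$ with $\alpha\,\Ent_\nu(f^2)\le\cD(f)$ for all
$f\colon\cG\to\mathbb R$. The last statement is \cite[Theorem 2.3]{AC}, with an
explicit constant in part (a). A sharper form of (a) is proved in \cite{Mas}.

\begin{theorem}\label{th:circle}
Suppose that $k/N\to\rho\in(1/2,1)$.
\begin{itemize}
\item[(a)] For every $\epsilon\in(0,1)$,
$\displaystyle\liminf_{N\to\infty}\frac{\Tcir(\epsilon)}{N^2\log N}
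\ge\frac{\rho^2}{4\pi^2}$.
\item[(b)] There is $c=c(\rho)>0$ such that $\alpha_{N,k}\ge cN^{-2}$ for all
large $N$.
\end{itemize}
\end{theorem}

\section{FEP on the segment}

\subsection{Mapping to gaps}\label{sec:gaps}

Number the particles from left to right. For $i\in[L]$, let $g(i)$ be the number
of holes between particles $i$ and $i+1$. Let $g(0)$ and $g(k)$ be the numbers
of holes before the first particle and after the last. For example,
$\xi=0110011$ gives $g=(1,0,2,0,0)$. This identifies $\Omega_{N,k}$ with the set
of nonnegative integer vectors $(g(0),\dots,g(k))$ of sum $n$. We call the gaps
$0$ and $k$ \emph{walls}, and $[L]$ the \emph{bulk}.

Particle $i$ can jump right exactly when $i\ge2$, $g(i-1)=0$ and $g(i)\ge1$. The
jump moves one hole from gap $i$ to gap $i-1$. Left jumps are symmetric, so the
dynamics are as follows.
\begin{quote}
\emph{A nonempty gap passes one hole to an adjacent empty bulk gap, at rate $p$
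to the left and at rate $q$ to the right.}
\end{quote}
In these coordinates $\cE=\{g:g(0)=g(k)=0,\ g\le1\}$, and on $\cE$ the holes
perform a simple exclusion process on $[L]$. By detailed balance, $\mu(g)$ is
proportional to $(q/p)^{\sum_i i\,g(i)}$.

Across each edge $e=\{i-1,i\}$, $i\in[k]$, at most one move is allowed. To
\emph{update} $e$ is to make this move if there is one, and to do nothing
otherwise. The SFEP updates every edge at rate $1/2$. We call $\{0,1\}$ and
$\{L,k\}$ \emph{wall edges}, and the others \emph{bulk edges}. If $g\le1$ at both
ends of a bulk edge, then its update swaps the two values.

\subsection{Coupling with a stationary exclusion process}\label{sec:coupling}

Let $p=1/2$. We couple an SFEP $(g_t)$, started from any state, with an SFEP
$(\sigma_t)$ started from $\mu$. Thus $\sigma_t\in\cE$ for all $t$. Call a bulk
edge \emph{opposed} if its ends can be named $i,j$ so that
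\[
g(i)\ge1,\quad g(j)=0,\qquad\sigma(i)=0,\quad\sigma(j)=1 .
\]
An opposed edge is updated in $g$ alone at rate $1/2$, and in $\sigma$ alone at
rate $1/2$. Every other edge is updated in both copies together at rate $1/2$.
Each copy is then an SFEP.

Put a labelled \emph{marker} on each of the $n$ holes of $\sigma_0$, in uniformly
random order. Whenever a bulk edge is updated in $\sigma$, every marker on that
edge moves to its other end. (Two markers on the edge trade places.) The markers
therefore always occupy the holes of $\sigma$. A marker \emph{touches} a wall
when it lies on the corresponding wall edge and that edge is updated. It does
not move when this happens. Finally, a marker at $y$ is \emph{covered} if
$g(y)\ge1$.

\begin{lemma}\label{lem:local}
Consider one update, at an edge $e$.
\begin{itemize}
\item[(a)] A covered marker stays covered.
\item[(b)] If $g\le\sigma$ on $e$ before the update, the same holds after it.
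\item[(c)] If a marker on $e$ is uncovered after the update, then $g\le\sigma$
on $e$ before it.
\end{itemize}
\end{lemma}

\begin{proof}
Markers off $e$ are unaffected. Below, $g$ and $\sigma$ are the states before
the update.

Suppose $e$ is opposed. Its only marker is uncovered before the update. It is
covered afterwards, since either it moves onto a hole of $g$ or a hole of $g$
moves onto it. Also $g\le\sigma$ fails on $e$. So there is nothing to prove.

Suppose $e=\{w,y\}$ with $w$ a wall. The only possible change is that a hole of
$g$ moves from $w$ to $y$, which gives (a). In (b) we have $g(w)\le\sigma(w)=0$,
so nothing moves. In (c) we must have had $g(w)=g(y)=0$.

Suppose $e=\{i,j\}$ is a bulk edge which is not opposed. In (b) both copies
undergo the same swap. Now let a marker move from $i$ to $j$ and end up
uncovered. The update of $g$ leaves $j$ empty only if $g(i)=0$ and $g(j)\le1$.
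This gives (a). It also gives (c), because $g(j)=1$ and $\sigma(j)=0$ would make
$e$ opposed.
\end{proof}

\begin{prop}\label{prop:walls}
If every marker has touched both walls by time $t$, then $g_t=\sigma_t$.
\end{prop}

\begin{proof}
Suppose some marker is uncovered at time $t$, and let $Y_s$ be its position at
time $s$. By Lemma~\ref{lem:local}(a), it is uncovered throughout $[0,t]$. We
claim that, from its first touch of the left wall until time $t$,
\begin{equation}\label{eq:left}
g_s\le\sigma_s\quad\text{on }\{0,\dots,Y_s\}.
\end{equation}
Just after the touch we have $Y_s=1$, and \eqref{eq:left} follows from (c) and
(b). Consider a later update, at an edge $e$, with the marker at $y$. If $e$ is
disjoint from $\{0,\dots,y\}$, then \eqref{eq:left} is unaffected. Otherwise
$g\le\sigma$ on $e$ before the update: by (c) if $y\in e$, and by
\eqref{eq:left} if not. By (b), after the update $g\le\sigma$ on the interval
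$\{0,\dots,y\}\cup e$, which contains the new position of the marker. This
proves the claim.

By symmetry, $g_t\le\sigma_t$ on $\{Y_t,\dots,k\}$ as well. So $g_t\le\sigma_t$
everywhere, with strict inequality at $Y_t$. This is impossible, as both have
sum $n$. Hence all markers are covered, which means that $\sigma_t\le g_t$.
Comparing sums again gives $g_t=\sigma_t$.
\end{proof}

\subsection{Proofs for the SFEP}\label{sec:sfep}

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
Every edge is updated in $\sigma$ at rate $1/2$, whatever the state of the pair.
So each marker is a random walk on $[L]$, started uniformly, which crosses each
adjacent bulk edge at rate $1/2$. Kill it when it touches the left wall. The
generator of the killed walk is the symmetric $L\times L$ matrix $Q$ given by
\[
Qu(i)=\tfrac12\bigl(u(i-1)+u(i+1)\bigr)-u(i),\qquad
\text{where }u(0)=0,\quad u(L+1)=u(L).
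\]
The positive vector $u(i)=\sin\frac{\pi i}{2k-1}$ satisfies $Qu=-\gamma u$. By
the Perron--Frobenius theorem, $-\gamma$ is the largest eigenvalue of $Q$. The
walk therefore survives to time $t$ with probability
$L^{-1}\langle\one,e^{tQ}\one\rangle\le e^{-\gamma t}$. The right wall is
symmetric. Proposition~\ref{prop:walls} and a union bound over $n$ markers and
two walls give
\[
\PP(g_t\ne\sigma_t)\le2ne^{-\gamma t}.
\]
Since $g_0$ is arbitrary and $\sigma_t$ has law $\mu$, the same bound holds for
$d(t)$.
\end{proof}

For the lower bound we use the variance estimate of \cite[Lemma 5]{Wil}, in a
form which does not require an exact eigenfunction.

\begin{lemma}\label{lem:wilson}
Let $(X_t)$ be a finite Markov chain with generator $\cL$ and total jump rate at
most $n$. Let $\lambda>0$, and let $F$ be a real or complex function which
changes by at most $\sqrt{2\lambda}$ in modulus at each jump. Then
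\begin{equation}\label{eq:duhamel}
F(X_t)=e^{-\lambda t}F(X_0)+\int_0^te^{-\lambda(t-s)}(\cL F+\lambda F)(X_s)\,ds
+R_t,\qquad\EE|R_t|^2\le n .
\end{equation}
\end{lemma}

\begin{proof}
Define $R_t$ by the identity. Then $e^{\lambda t}R_t$ is the Dynkin martingale of
$e^{\lambda t}F(X_t)$. Its second moment is the expected sum of the squared
moduli of its jumps, which is at most
$\int_0^t n\cdot2\lambda e^{2\lambda s}\,ds\le ne^{2\lambda t}$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Let
\[
\phi(i)=\cos\frac{\pi(i-1/2)}{L},\qquad F(g)=\sum_{i=0}^{k}\phi(i)g(i).
\]
Note that the sum includes the walls. There are at most $n$ nonempty gaps, so the
total jump rate is at most $n$. Each jump changes $F$ by at most
$2\sin\frac{\pi}{2L}=\sqrt{2\lambda}$. Thus Lemma~\ref{lem:wilson} applies.

The set $\mathcal A=\{g:g(k)=0,\ g\le1\text{ on }[L]\}$ contains $\cE$ and is
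closed under the dynamics. Since $\phi(0)=\phi(1)$ and $\phi(k)=\phi(L)$, updates
of wall edges do not change $F$. On $\mathcal A$, updates of bulk edges are swaps.
Hence, for $g\in\mathcal A$,
\[
\cL F(g)=\sum_{i=1}^L g(i)\,\frac{\phi(i-1)+\phi(i+1)-2\phi(i)}2
=-\lambda\sum_{i=1}^L\phi(i)g(i),
\]
that is,
\begin{equation}\label{eq:drift}
\cL F(g)+\lambda F(g)=\lambda\,\phi(0)\,g(0)\ge0 .
\end{equation}

If the process starts from $\mu$, then \eqref{eq:drift} vanishes at all times.
Letting $t\to\infty$ in \eqref{eq:duhamel} gives $\mu(F^2)\le n$. If instead it
starts from $g_0=(n,0,\dots,0)\in\mathcal A$, then \eqref{eq:duhamel} and
\eqref{eq:drift} give $F(g_t)\ge m+R_t$, where $m=n\phi(0)e^{-\lambda t}$. By
Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
d(t)\ge\PP\bigl(F(g_t)\ge m/2\bigr)-\mu\bigl(F\ge m/2\bigr)\ge1-\frac{8n}{m^2}.
\end{equation}
Finally $\phi(0)^2\ge1/2$, because $L\ge2$. This completes the proof of
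Theorem~\ref{th:sfep}.
\end{proof}

\subsection{Proofs for the AFEP}\label{sec:afep}

Let $p>1/2$ and $\theta=q/p<1$. Since $n/\log N\to\infty$,
Theorem~\ref{th:afep} follows once we show that, for all large $N$,
\begin{equation}\label{eq:afep}
\frac{1-\epsilon}{q}\,\theta^{1-n}\le\Tseg(\epsilon)
\le\frac{2N^4}{q\epsilon}\,\theta^{-n}+N^2 .
\end{equation}
For the upper bound we control the hitting time of $\cE$ in the usual zero-range
coordinates \cite{BM,AC}. Inside $\cE$ we repeat a standard argument based on the
discrete Hopf--Cole transform \cite{Gar,LL}.

\begin{proof}[Proof of the upper bound in \eqref{eq:afep}]
For $0\le j\le n$, let $\omega(j)$ be the number of particles with exactly $j$
holes to their left. A site $j$ with $\omega(j)\ge2$ sends a particle to $j+1$ at
rate $p$ (if $j<n$), and to $j-1$ at rate $q$ (if $j>0$). There are no other
moves, so occupied sites stay occupied. Moreover $\cE=\{\omega\ge1\}$.

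Fix $z\in\{0,\dots,n\}$. Let $u(j)$ be the mean hitting time of $z$ from $j$ for
a single walk on $\{0,\dots,n\}$ with these rates. The mean passage times from
$j$ to $j-1$ and from $j$ to $j+1$ are $q^{-1}\sum_{l=0}^{n-j}\theta^{-l}$ and
$p^{-1}\sum_{l=0}^{j}\theta^{l}$. Therefore $u\le n^2\theta^{-n}/q$. Put
$V=\sum_j\omega(j)u(j)\ge0$. While $\omega(z)=0$, the $k>n$ particles lie on at
most $n$ sites, and so
\[
\cL V=-\#\{j:\omega(j)\ge2\}\le-1 .
\]
By optional stopping, the mean time until $z$ is occupied is at most $k\max u$.
Summing over $z$, the mean hitting time of $\cE$ is at most $N^4\theta^{-n}/q$.
By Markov's inequality, the process is in $\cE$ at time
$2N^4\theta^{-n}/(q\epsilon)$ with probability at least $1-\epsilon/2$.

It remains to show that a further time $N^2$ suffices. Encode $g\in\cE$ by the
path $\eta(i)=2\sum_{j<i}g(j)-i$, $i\in[k]$. It has steps $\pm1$, fixed
endpoints, and $|\eta|\le N$. An interior local minimum rises by $2$ at rate
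$p$, and an interior local maximum falls by $2$ at rate $q$. Run all initial
paths with the same two clocks at each $i$. This preserves the pointwise order.
Indeed, heights at $i$ have a common parity, and where two ordered paths meet, a
local minimum of the lower is one of the upper, and a local maximum of the upper
is one of the lower. So all paths have merged once the lowest, $\eta^\vee_t$, and
the highest, $\eta^\wedge_t$, have merged.

For $1<i<k$, the functions $f_i(\eta)=\theta^{\eta(i)/2}$ satisfy
\[
\cL f_i=\sqrt{pq}\,(f_{i-1}+f_{i+1})-f_i ,
\]
since both sides equal $(q-p)f_i$ at a local minimum, $(p-q)f_i$ at a local
maximum, and $0$ otherwise. The terms of
$W_t=\sum_i\bigl(f_i(\eta^\vee_t)-f_i(\eta^\wedge_t)\bigr)$ are nonnegative and
vanish for $i=1,k$. Hence $\EE W_t\le e^{-\kappa t}W_0$, where
$\kappa=1-2\sqrt{pq}>0$. Now $W_0\le N\theta^{-N/2}$, and
$W_t\ge(1-\theta)\theta^{N/2}$ until the paths merge. They therefore fail to
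merge by time $N^2$ with probability at most
$N\theta^{-N}e^{-\kappa N^2}/(1-\theta)$. This is below $\epsilon/2$ for large
$N$.
\end{proof}

The lower bound uses the same bottleneck as \cite{AC}, with a first moment
estimate.

\begin{proof}[Proof of the lower bound in \eqref{eq:afep}]
Put one hole at the wall $0$. Distribute the other $n-1$ holes according to the
stationary law $\mu'(g)\propto\theta^{\sum_i i\,g(i)}$ of the exclusion process on
$[L]$. On $\{g(1)=0\}$, shifting these $n-1$ holes one step left is injective and
multiplies the weight by $\theta^{1-n}$. So $\mu'(g(1)=0)\le\theta^{n-1}$.

Run this stationary exclusion process together with an independent Poisson clock
of rate $q$. The FEP can be built to follow it in the bulk, with one hole at the
wall, until the first ring at which gap $1$ is empty. The expected number of such
rings by time $t$ is at most $qt\theta^{n-1}$. Hence
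$d(t)\ge\PP(g_t\notin\cE)\ge1-qt\theta^{n-1}$.
\end{proof}

\section{FEP on the circle}\label{sec:circle}

\subsection{Lower bound on the mixing time}

\begin{proof}[Proof of Theorem~\ref{th:circle}(a)]
Start in $\cG$, and label the particles clockwise by $\mathbb Z/k\mathbb Z$ at
time zero. Let $g_t(j)$ be the number of holes between particles $j$ and $j+1$.
As in Section~\ref{sec:gaps}, $(g_t)$ is an SSEP on $\mathbb Z/k\mathbb Z$ with
$n$ occupied sites. Set
\[
F(g)=\sum_j g(j)\,e^{2\pi\mathrm ij/k},\qquad\lambda_\circ=1-\cos\frac{2\pi}k .
\]
Then $F$ is an eigenfunction with eigenvalue $-\lambda_\circ$, and its jumps have
modulus $\sqrt{2\lambda_\circ}$. By Lemma~\ref{lem:wilson},
$F(g_t)=e^{-\lambda_\circ t}F(g_0)+R_t$ with $\EE|R_t|^2\le n$.

The modulus $|F|$ does not depend on the labelling, so it is a function on
$\cG$. Starting from $\nu$ and letting $t\to\infty$ gives $\nu(|F|^2)\le n$. Now
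start from $g_0=\one_{[n]}$. Since $n/k\to(1-\rho)/\rho\in(0,1)$, there is
$c_\rho>0$ with $|F(g_0)|=\sin(\pi n/k)/\sin(\pi/k)\ge c_\rho N$ for large $N$.
Arguing as in \eqref{eq:cheb}, with $|F|$ in place of $F$, we obtain
\[
d^\circ(t)\ge1-\frac{8e^{2\lambda_\circ t}}{c_\rho^2N}.
\]
The claim follows because $2\lambda_\circ\sim4\pi^2/(\rho N)^2$.
\end{proof}

\subsection{Lower bound on the log-Sobolev constant}

We use the following case of \cite[Theorem A]{Yau}. \emph{For each $\delta>0$
there is $K<\infty$ such that the SSEP on the segment $[k]$, with $n$ particles
and swaps at rate $1/2$, has log-Sobolev constant at least $1/(Kk^2)$ whenever
$\delta\le n/k\le1-\delta$.} We apply it on two overlapping sets, in the spirit of
the decomposition method for spectral gaps \cite{MR}.

\begin{proof}[Proof of Theorem~\ref{th:circle}(b)]
Let $A=\{\xi\in\cG:\xi(0)=1\}$ and $B=\{\xi\in\cG:\xi(1)=1\}$. No two holes are
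adjacent, so $A\cup B=\cG$. As $\nu(A)=\nu(B)=k/N$, we get
$\nu(A\cap B)=(2k-N)/N$. Reading the gaps clockwise from the particle at $0$
identifies $A$ with the configurations of $n$ particles on the segment $[k]$.
The jumps of the other $k-1$ particles become the swaps of the SSEP. The same
holds for $B$, so
\[
S:=\nu(A)\,\Ent_{\nu(\cdot|A)}(f^2)+\nu(B)\,\Ent_{\nu(\cdot|B)}(f^2)
\le2Kk^2\,\cD(f).
\]

For $u,v>0$ let $\Phi(u,v)=u\log(u/v)-u+v$. Applying $1-1/x\le\log x\le x-1$
with $x=\sqrt{u/v}$ gives
\begin{equation}\label{eq:Phi}
(\sqrt u-\sqrt v)^2\le\Phi(u,v)\le\bigl(1+2\sqrt{u/v}\,\bigr)(\sqrt u-\sqrt v)^2 .
\end{equation}
We also use the standard identity
$\chi(\Phi(h,v))=\Ent_\chi(h)+\Phi(\chi(h),v)$, valid for any probability measure
$\chi$ and positive function $h$. By continuity we may assume $f^2>0$, and by
symmetry that $a=\nu(f^2|A)$ is at least $b=\nu(f^2|B)$. Since $\Phi\ge0$ and
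$A\cup B=\cG$,
\[
\Ent_\nu(f^2)\le\nu\bigl((\one_A+\one_B)\,\Phi(f^2,a)\bigr)=S+\nu(B)\,\Phi(b,a).
\]
By \eqref{eq:Phi}, at every configuration,
\[
\Phi(b,a)\le3(\sqrt a-\sqrt b)^2\le6(|f|-\sqrt a)^2+6(|f|-\sqrt b)^2
\le6\Phi(f^2,a)+6\Phi(f^2,b).
\]
Integrating over $A\cap B$ gives $\nu(A\cap B)\,\Phi(b,a)\le6S$. Therefore
\[
\Ent_\nu(f^2)\le\Bigl(1+\frac{6N}{2k-N}\Bigr)\,2Kk^2\,\cD(f),
\]
and the first factor is bounded because $\rho>1/2$.
\end{proof}

\end{document}
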